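\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\large\bf Self-Adjoint Time Operators with Prescribed Spectrum\\ for the Singular Oscillator and for Every Unbounded Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-adjoint time operator $\hat T$ is constructed for the singular oscillator of Calogero--Sutherland type. The relation $[H_{CS},\hat T]=i$ holds on an invariant domain which is a core for all powers of both operators, and the time-energy uncertainty relation holds in every state with finite variances. The operator $\hat T$ can be taken unitarily equivalent to any given unbounded self-adjoint operator. The same is true for every unbounded Hamiltonian on a separable Hilbert space, and unboundedness of both operators is necessary.
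\end{abstract}

\section{Introduction}

Pauli's argument [1] is usually read as forbidding a self-adjoint operator conjugate to a Hamiltonian that is bounded below or has discrete spectrum. For the singular oscillator, Mikuta-Martinis and Martinis [2] built conjugate operators from the $SU(1,1)$ generators and related them to the Barut--Girardello states [3] and to the Aharonov--Bohm arrival time [4]. They left the existence of a self-adjoint one open.

If the commutation relation is required only on some dense subspace, the answer is known. The bounded phase operator of Garrison and Wong [5] applies to any simple equidistant spectrum. Galapon [6] treated a large class of discrete spectra, and Arai and Hiroshima [7] and Teranishi [8] obtained symmetric time operators without his growth condition. Hiroshima and Teranishi constructed unbounded self-adjoint examples [9] and studied the conjugate operators of the oscillator in detail [10]. The operators of [5,6,7,9] share a defect. The subspace on which the commutation relation holds is not a core for the Hamiltonian, so it does not determine the dynamics, and the uncertainty relation fails in the stationary states (see [9,11] and Section 2).

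It is also known, from the examples of Nelson [12] and Fuglede [13], that a commutation relation on a common invariant core need not exponentiate. Schm\"udgen [14] constructed and classified many such canonical pairs under additional hypotheses. Both operators of such a pair must be unbounded [15]. We know of no earlier example in which one of them is an oscillator Hamiltonian, and of no result prescribing both spectra.

Here we show that unboundedness is the only restriction. This gives the singular oscillator a self-adjoint time operator free of the defect just described.

\section{The problem}

On $L^2(0,\infty)$ consider the Friedrichs extension of
\begin{equation}
H_{CS}=\frac12\Big(p^2+\frac{g}{x^2}+\omega^2x^2\Big)=2\omega K_3,\qquad g>0 .
\end{equation}
It has an orthonormal eigenbasis $|n,k\rangle$ with eigenvalues $2\omega(n+k)$, $n=0,1,\dots$, where $k=\frac12(1+\sqrt{g+1/4})$. Scalar products will be linear in the second argument.

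We call two self-adjoint operators $H,\hat T$ \emph{fully conjugate} if there is a subspace $\cD\subset D(H)\cap D(\hat T)$ with the following properties.
\begin{itemize}
\item[(C1)] $\cD$ is invariant under $H$ and $\hat T$, and $[H,\hat T]=i$ on $\cD$.
\item[(C2)] $\cD$ is a core for $H^m$ and for $\hat T^m$, for every $m\ge1$.
\item[(C3)] $\cD$ is dense in $D(H)\cap D(\hat T)$ for the norm $(\|\psi\|^2+\|H\psi\|^2+\|\hat T\psi\|^2)^{1/2}$.
\end{itemize}
Position and momentum have these properties on the Schwartz space. By (C1) and (C3),
\begin{equation}
\ip{H\psi}{\hat T\psi'}-\ip{\hat T\psi}{H\psi'}=i\ip{\psi}{\psi'}
\qquad\text{for all }\psi,\psi'\in D(H)\cap D(\hat T).
\end{equation}
Put $\psi'=\psi$, subtract the mean values and use the Schwarz inequality. This gives
\begin{equation}\label{unc}
\Delta H\,\Delta\hat T\ge\tfrac12
\end{equation}
in \emph{every} state in which both variances are finite.

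The familiar difficulty with diagonal matrix elements takes the following form. Suppose that $He=Ee$ with $0\ne e\in D(\hat T)$. For each $\psi$ on which the commutation relation holds,
\begin{equation}
\ip{\hat Te}{(E-H)\psi}=i\ip{e}{\psi}.
\end{equation}
If these $\psi$ formed a core for $H$, we could let $\psi\to e$ in the graph norm and obtain $e=0$. Moreover (\ref{unc}) fails in the state $e$. The operators of [5,6,7,9] are all defined on the energy eigenvectors. So is the coherent-state integral of [2], which is bounded once a branch of $\arg z$ is fixed. None of them is fully conjugate to the Hamiltonian.

Our result is the following.

\begin{theorem}
Let $A$ and $B$ be self-adjoint operators on a separable Hilbert space $\cH\neq0$. There is a unitary $U$ such that $H=A$ and $\hat T=UBU^*$ are fully conjugate if and only if $A$ and $B$ are both unbounded. In that case $U$ can be chosen in any strong neighbourhood of the identity.
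\end{theorem}

Existence is proved in the next Section and necessity in Section 4.

\section{Construction of $\hat T$}

We embed one module over the Weyl algebra into $\cH$ in two ways, with the same scalar products. In the first embedding one generator acts as $A$, and in the second the other generator acts as $B$. The embeddings are built by a back-and-forth induction, and $U$ maps one onto the other. The mechanism is that a small vector far out in the spectrum can change a high moment at will while hardly affecting the lower ones. This idea is familiar from the moment problem [16].

Changing the signs of $A$ and $B$ if necessary, we assume that both are unbounded above and aim at $[H,\hat T]=i\kappa$ with a given $\kappa=\pm1$. The value of $\kappa$ plays no role. Hence every lemma below has a mirror image with $A$ and $B$ interchanged.

\subsection{Moments}

A vector is \emph{carried} by $\Delta\subset\mathbb R$ if it lies in the corresponding spectral subspace of $A$. Let $\cH_A$ be the dense space of vectors carried by bounded sets, and define $\cH_B$ likewise. The \emph{moments} of a finite family $x=(x_\alpha)$ in $\cH_A$ are the Hermitian matrices $\ip{x_\alpha}{A^jx_\beta}$. The family is \emph{$L$-free} if the vectors $A^jx_\alpha$, $0\le j\le L$, are linearly independent.

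If $x$ and $\xi$ are carried by disjoint sets, the moments of $x+\xi$ are the sums of their moments. Also, a linear relation can be projected onto each of the two sets. Therefore $x+\xi$ is $L$-free if $x$ or $\xi$ is. Similarly, an $L$-free family stays $L$-free when we adjoin a vector whose component outside a set carrying the family is $L$-free.

A \emph{remote family above $E$}, where $E\ge1$, is a finite family of unit vectors $e_\rho$ carried by mutually disjoint bounded intervals in $(E,\infty)$. These intervals are always taken beyond those carrying the vectors of $\cH_A$ already chosen. There are $L$-free remote families of any size above any $E$. Indeed, let each $e_\rho$ be a normalized sum of $L+1$ nonzero vectors carried by disjoint intervals. A polynomial in $A$ that annihilates $e_\rho$ then has at least $L+1$ zeros.

Given a matrix $P\geq0$, exponents $d_\alpha\geq0$ and a remote family above $E$, put
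\begin{equation}\label{xi}
\xi_\alpha=\sum_\rho (P^{1/2})_{\rho\alpha}\,A^{-d_\alpha}e_\rho ,
\end{equation}
the powers being taken on the spectral subspace of $[1,\infty)$. Then
\begin{equation}\label{ximom}
\ip{\xi_\alpha}{A^j\xi_\beta}=P_{\alpha\beta}\quad\text{if } j=d_\alpha+d_\beta,
\qquad
\ip{\xi_\alpha}{A^j\xi_\beta}\underset{E\to\infty}{\longrightarrow}0\quad\text{if } j<d_\alpha+d_\beta .
\end{equation}

\begin{lemma}\label{open}
Let $x$ be $L$-free and carried by a bounded interval $\Delta$, and let $\eps>0$. There is $\delta>0$ with the following property. If $Z_0,\dots,Z_L$ are Hermitian matrices with entries smaller than $\delta$ in modulus, there is an $L$-free family $\tilde x$ carried by $\Delta$ such that, for $j\le L$,
\[
\ip{\tilde x_\alpha}{A^j\tilde x_\beta}=\ip{x_\alpha}{A^jx_\beta}+(Z_j)_{\alpha\beta},
\qquad \|A^j(\tilde x_\alpha-x_\alpha)\|<\eps .
\]
\end{lemma}

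\begin{proof}
Restrict the moment map to families in the finite-dimensional space $V=\mathrm{span}\{A^jx_\alpha:j\le L\}$. Its derivative at $x$ sends $v$ to the matrices $\ip{v_\alpha}{A^jx_\beta}+\ip{x_\alpha}{A^jv_\beta}$. By freeness we can solve $\ip{A^jx_\alpha}{v_\beta}=\frac12(Z_j)_{\alpha\beta}$ in $V$, so the derivative is onto. By the implicit function theorem the map is open at $x$. Finally, freeness is an open condition in $V$.
\end{proof}

\subsection{Finite stages}

Let $\cW$ be the unital $*$-algebra generated by $h=h^*$ and $t=t^*$ with $ht-th=i\kappa$. The monomials $h^jt^l$ form a basis of $\cW$, and so do the $t^lh^j$. In either ordering, those with $j\le a$ and $l\le b$ span the same space $\cW_{a,b}$.

Consider the free left $\cW$-module with generators $\phi_1,\dots,\phi_N$. An \emph{invariant form} on it is a Hermitian form, not necessarily positive, of the type
\begin{equation}
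\Lambda(w\phi_m,w'\phi_n)=\lambda_{mn}(w^*w'),\qquad
\lambda_{nm}(w^*)=\overline{\lambda_{mn}(w)},
\end{equation}
where the $\lambda_{mn}$ are linear functionals on $\cW$. Both $h$ and $t$ are symmetric for such a form. The Hermitian part of a functional $\nu$ is $w\mapsto\frac12(\nu(w)+\overline{\nu(w^*)})$.

A \emph{frame} is a subspace $F=\bigoplus_{n\le N}\cW_{a_n,b_n}\phi_n$, and $(a_n,b_n)$ is the \emph{size} of $\phi_n$. We use the notation
\begin{align*}
\theta_\alpha&=t^l\phi_n, & a_\alpha&=a_n &&\text{for }\alpha=(n,l),\ l\le b_n,\\
\sigma_\gamma&=h^j\phi_n, & b_\gamma&=b_n &&\text{for }\gamma=(n,j),\ j\le a_n,
\end{align*}
and put $L_A=2\max a_n$, $L_B=2\max b_n$. The elements $h^j\theta_\alpha$ with $j\le a_\alpha$ form a basis of $F$. So do the $t^l\sigma_\gamma$ with $l\le b_\gamma$. Let
\[
F^h=\mathrm{span}\{h^j\theta_\alpha:j<a_\alpha\},\quad
F^t=\mathrm{span}\{t^l\sigma_\gamma:l<b_\gamma\},\quad
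F^\circ=F^h\cap F^t .
\]

A \emph{stage} consists of a frame $F$, an invariant form $\Lambda$, an $L_A$-free family $(x_\alpha)$ in $\cH_A$ and an $L_B$-free family $(y_\gamma)$ in $\cH_B$, such that
\begin{align}
\ip{x_\alpha}{A^jx_\beta}&=\Lambda(\theta_\alpha,h^j\theta_\beta), && j\le a_\alpha+a_\beta,\label{SA}\\
\ip{y_\gamma}{B^ly_{\gamma'}}&=\Lambda(\sigma_\gamma,t^l\sigma_{\gamma'}), && l\le b_\gamma+b_{\gamma'}.\label{SB}
\end{align}
Define linear maps $X,Y:F\to\cH$ by $Xh^j\theta_\alpha=A^jx_\alpha$ and $Yt^l\sigma_\gamma=B^ly_\gamma$. They are injective by freeness, and
\begin{equation}\label{inter}
Xhf=AXf\quad(f\in F^h),\qquad Ytf=BYf\quad(f\in F^t).
\end{equation}
Conditions (\ref{SA}) and (\ref{SB}) say exactly that
\[
\ip{Xf}{Xf'}=\Lambda(f,f')=\ip{Yf}{Yf'}\qquad(f,f'\in F).
\]
Thus $\Lambda$ is a scalar product on $F$, with norm $\|f\|$, and $X,Y$ are isometries.

A second stage is an \emph{$\eps$-extension} of the first if $F'\supset F$, $\Lambda'=\Lambda$ on $F$, and the restrictions of $X'-X$ and $Y'-Y$ to $F$ have norm at most $\eps$. Under composition of extensions the tolerances add. Since $F$ is finite-dimensional, it suffices to make $X'-X$ and $Y'-Y$ small on a basis.

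In the next four lemmas a stage and a number $\eps>0$ are given, and $\Delta$ is a bounded interval carrying $x$.

\begin{lemma}\label{tail}
Let $L\ge L_A$. For all small enough $\eta>0$ and every $L$-free remote family $(e_\alpha)$, there is a family $\tilde x$ carried by $\Delta$ such that
\begin{equation}\label{xtail}
x'_\alpha=\tilde x_\alpha+\eta A^{-a_\alpha}e_\alpha
\end{equation}
is $L$-free and $(F,\Lambda,x',y)$ is an $\eps$-extension. The bound on $\eta$ does not depend on the remote family.
\end{lemma}

\begin{proof}
The second term of (\ref{xtail}) is $L$-free. Its moments of order $j\le a_\alpha+a_\beta$ are at most $\eta^2$, and its image under $A^j$, $j\le a_\alpha$, has norm at most $\eta$. Cancel these moments by applying Lemma \ref{open} to $x$, with $L_A$ in place of $L$.
\end{proof}

\begin{lemma}\label{new}
Let $u\in\cH_A$ and let $a\ge0$ be an integer. There is an $\eps$-extension with a new generator $\phi_*$ of size $(a,0)$ such that $\|A^j(X'\phi_*-u)\|<\eps$ for $j\le a$.
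\end{lemma}

\begin{proof}
By Lemma \ref{tail} we may assume that $x$ is $L$-free, where $L=\max(L_A,2a)$. Adjoin $x_*=u+\eta e$, with $e$ remote and $L$-free, and then $\eta>0$ small. The enlarged family is $L$-free. Extend $\Lambda$ by
\begin{equation}\label{ext}
\lambda_{*m}(h^jt^l)=
\begin{cases}\ip{x_*}{A^jx_{(m,l)}},& l\le b_m,\\ 0,& l>b_m,\end{cases}
\qquad \lambda_{m*}(w)=\overline{\lambda_{*m}(w^*)},
\end{equation}
and let $\lambda_{**}$ be the Hermitian part of $h^jt^l\mapsto\delta_{l0}\ip{x_*}{A^jx_*}$. Then (\ref{SA}) holds, so $\Lambda'$ is a scalar product on the new frame $F'$.

Extend $Y$ to an isometry $Y'$ of $F'$ by mapping an orthonormal basis of $F'\ominus F$ onto an $L_B$-free remote family for $B$. Put $y_{(*,j)}=Y'h^j\phi_*$ for $j\le a$. Since $b_*=0$, the map attached to the enlarged family $y$ is $Y'$, and (\ref{SB}) follows. The remote components of the $a+1$ new vectors are obtained from the remote family by an invertible matrix. Projecting a linear relation onto the remote intervals therefore shows that the enlarged family is $L_B$-free.
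\end{proof}

The commutation relation is imposed in the next step.

\begin{lemma}\label{raise}
For each $n\le N$ there is an $\eps$-extension in which $a_n$ is increased by one and all other sizes are unchanged.
\end{lemma}

\begin{proof}
Take $n=1$, write $a=a_1$, $b=b_1$, and denote the new values of $a_\alpha$ by $a'_\alpha$. Let $I$ be the set of indices $\alpha=(1,l)$ and $J$ the set of the others. By Lemma \ref{tail} we may assume that $x$ is $L$-free with $L=2\max a'_\alpha$.

\emph{The new form.} Choose an $L_B$-free remote vector $z$ for $B$ and put $m_l=\ip{z}{B^lz}$. The matrix $\Gamma=(m_{l+l'})_{0\le l,l'\le b}$ is positive definite. Let $\Lambda_d$ be the invariant form whose only nonzero functional is $\lambda_{11}$, equal to the Hermitian part of $h^jt^l\mapsto\delta_{jd}m_l$. Reordering a word in $h,t$ produces only additional terms with fewer letters $h$. Hence this functional vanishes on words with fewer than $d$ letters $h$, and equals $m_l$ on words with $d$ letters $h$ and $l$ letters $t$. Set
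\begin{equation}
\Lambda'=\Lambda+r\Lambda_{2a+1}+R\Lambda_{2a+2},\qquad r,R>0 .
\end{equation}
Then $\Lambda'=\Lambda$ on $F$. The differences
\[
\Lambda'(\theta_\alpha,h^j\theta_\beta)-\ip{x_\alpha}{A^jx_\beta},\qquad j\le a'_\alpha+a'_\beta,
\]
vanish except in the following blocks:
\begin{itemize}
\item on $I\times J$ at order $j=a'_\alpha+a'_\beta$, a matrix $C$ independent of $r,R$, and its adjoint on $J\times I$;
\item on $I\times I$ at order $2a+1$, a Hermitian matrix $Q=Q_0+r\Gamma$, with $Q_0$ independent of $r,R$;
\item on $I\times I$ at order $2a+2$, a Hermitian matrix $S+R\Gamma$, with $S$ independent of $R$.
\end{itemize}
Fix $r$ so large that $Q>0$.

\emph{The family $y'$.} We keep $y$ and add one vector $y_*$, corresponding to $\sigma_*=h^{a+1}\phi_1$. By freeness there is $y^0\in\mathrm{span}\{B^ly_\gamma:l\le L_B\}$ with
\[
\ip{B^ly_\gamma}{y^0}=\Lambda'(\sigma_\gamma,t^l\sigma_*),\qquad l\le b_\gamma+b .
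\]
The right-hand sides do not depend on $R$, because the words entering $\lambda_{11}$ here have at most $2a+1$ letters $h$. Further,
\[
\Lambda'(\sigma_*,t^l\sigma_*)=c_l+Rm_l,\qquad l\le 2b,
\]
with real $c_l$ independent of $R$. For all large $R$, Lemma \ref{open} gives an $L_B$-free vector $\tilde z$, carried by the same interval as $z$, such that
\[
\ip{\tilde z}{B^l\tilde z}=m_l+R^{-1}\big(c_l-\ip{y^0}{B^ly^0}\big),\qquad l\le2b .
\]
With $y_*=y^0+\sqrt R\,\tilde z$, the enlarged family is $L_B$-free and satisfies (\ref{SB}) for $\Lambda'$. The map $Y$ is unchanged on $F$.

\emph{The family $x'$.} Let $\eps_1>0$, and take $\delta$ from Lemma \ref{open} for $x$, $L$ and $\eps_1$. Define $\xi_\alpha$ for $\alpha\in I$ by (\ref{xi}), with $P=Q$ and $d_\alpha=a+\frac12$. Put $\xi_\alpha=0$ for $\alpha\in J$. By (\ref{ximom}), the moment of $\xi$ of order $2a+1$ on $I\times I$ is $Q$. Take $E$ so large that the entries of all lower moments are smaller than $\min(\delta/3,\eps_1^2)$ in modulus. Let $S_1$ be the moment of $\xi$ of order $2a+2$ on $I\times I$.

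Next fix $\eta$ with $0<\eta^2<\min(\delta/3,\eps_1^2)$. Choose $R$ large enough for the preceding paragraph on $y'$, and so large that
\begin{equation}
P=\begin{pmatrix}S-S_1+R\Gamma& C\\ C^*&\eta^2\mathbf 1\end{pmatrix}\ge0 .
\end{equation}
This is possible because $\Gamma>0$. If $J$ is empty, only the upper left block is present. Define $\zeta$ by (\ref{xi}) with this $P$, with $d_\alpha=a'_\alpha$, and with a new remote family. Take this family so far out that the moments of $\zeta$ of order $j<a'_\alpha+a'_\beta$ are smaller than $\min(\delta/3,\eps_1^2)$ in modulus.

The families $x,\xi,\zeta$ are carried by disjoint sets, so their moments add. The contributions of $\xi$ and $\zeta$ supply the three blocks listed above. What remains are the lower moments of $\xi$ and $\zeta$ and the block $\eta^2\mathbf 1$. Thus $x+\xi+\zeta$ satisfies (\ref{SA}) for $\Lambda'$ and the new sizes, up to Hermitian errors with entries smaller than $\delta$. Lemma \ref{open} removes these errors by changing $x$ to $\tilde x$.

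The family $x'=\tilde x+\xi+\zeta$ is $L$-free because $\tilde x$ is. For $j\le a_\alpha$, each of $A^j(\tilde x_\alpha-x_\alpha)$, $A^j\xi_\alpha$ and $A^j\zeta_\alpha$ has norm less than $\eps_1$. For small $\eps_1$ we therefore have an $\eps$-extension.
\end{proof}

The last lemma will give (C3).

\begin{lemma}\label{glue}
Let $u\in\cH_A$ and $v\in\cH_B$ satisfy $\ip{u}{Xf}=\ip{v}{Yf}$ for all $f\in F^\circ$. There are an $\eps$-extension and an element $\chi\in F'$ such that
\begin{equation}\label{dual}
\|(A+i)^{-1}(X'\chi-u)\|<\eps,\qquad \|(B+i)^{-1}(Y'\chi-v)\|<\eps .
\end{equation}
\end{lemma}

\begin{proof}
The functional $f\mapsto\ip{u}{Xf}-\ip{v}{Yf}$ on $F$ vanishes on $F^h\cap F^t$. It can therefore be written as $\mu_h-\mu_t$, where $\mu_h$ vanishes on $F^h$ and $\mu_t$ vanishes on $F^t$.

Apply Lemma \ref{tail} and its mirror image with the same small $\eta$ and with remote families above $\eta^{-2}$. The resulting maps $X_1,Y_1$ tend to $X,Y$ as $\eta\to0$. With $e_\alpha$ as in (\ref{xtail}), put
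\[
u_0=\eta^{-1}\sum_\alpha\overline{\mu_h(h^{a_\alpha}\theta_\alpha)}\,e_\alpha .
\]
Then $\|(A+i)^{-1}u_0\|=O(\eta)$, and
\[
\ip{u_0}{X_1h^j\theta_\alpha}=\mu_h(h^{a_\alpha}\theta_\alpha)\,\ip{e_\alpha}{A^{j-a_\alpha}e_\alpha}.
\]
This equals $\mu_h(h^j\theta_\alpha)$ for $j=a_\alpha$ and is $O(\eta^2)$ for $j<a_\alpha$. Hence $\ip{u_0}{X_1f}\to\mu_h(f)$ on $F$. In the same way we find $v_0\in\cH_B$ with $\|(B+i)^{-1}v_0\|=O(\eta)$ and $\ip{v_0}{Y_1f}\to\mu_t(f)$. It follows that
\[
\ip{u-u_0}{X_1f}-\ip{v-v_0}{Y_1f}=\Lambda(f_0,f)\qquad(f\in F),
\]
where $f_0\in F$ tends to zero with $\eta$. The vectors $u_1=u-u_0-X_1f_0$ and $v_1=v-v_0$ thus satisfy $\ip{u_1}{X_1f}=\ip{v_1}{Y_1f}$ on all of $F$. Fix $\eta$ so small that we have an $\eps$-extension and that $(A+i)^{-1}(u_1-u)$ and $(B+i)^{-1}(v_1-v)$ have norm less than $\eps/2$.

Choose $c,c'>0$ with $\|u_1\|^2+c^2=\|v_1\|^2+c'^2$. Add a generator $\chi$ of size $(0,0)$ and set
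\[
X'\chi=u_1+ce,\qquad Y'\chi=v_1+c'e' .
\]
Here $e$ is an $L_A$-free remote vector for $A$ and $e'$ an $L_B$-free remote vector for $B$, both above $1+2(c+c')/\eps$. The enlarged families are free, and (\ref{dual}) holds. Extending $\Lambda$ as in the proof of Lemma \ref{new} gives (\ref{SA}). The maps $X'$ and $Y'$ have the same Gram matrix, which gives (\ref{SB}).
\end{proof}

\subsection{Passage to the limit}

Let $g_1,\dots,g_N$ be orthonormal vectors specifying a strong neighbourhood of the identity. Choose orthonormal families $(x_n)$ in $\cH_A$ and $(y_n)$ in $\cH_B$, both close to $(g_n)$. They form an initial stage with all sizes $(0,0)$, if we take $\lambda_{mn}(1)=\delta_{mn}$.

By separability there is a sequence $(u_s)$ in $\cH_A$, every tail of which is dense in each $D(A^m)$ for the graph norm. Let $(v_s)$ be such a sequence for $B$. New generators are numbered consecutively. Let $(f_s)$ list each monomial $h^jt^l\phi_n$, $n\geq1$, infinitely often. In round $s=1,2,\dots$ we perform the following operations.
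\begin{itemize}
\item[(a)] Apply Lemma \ref{new} with $u=u_s$ and $a=s$, and then its mirror image with $v_s$ and $s$.
\item[(b)] Increase every $a_n$ and every $b_n$ by one, using Lemma \ref{raise} and its mirror image.
\item[(c)] If $f_s$ lies in the current frame $F$, let $\varphi\in F^\circ$ be the solution of
\begin{equation}\label{gal}
\Lambda(\varphi,f)+\Lambda(h\varphi,hf)+\Lambda(t\varphi,tf)=\Lambda(f_s,f)\qquad(f\in F^\circ).
\end{equation}
Apply Lemma \ref{glue} to
\begin{equation}\label{uv}
u=X(f_s-\varphi)-AXh\varphi,\qquad v=BYt\varphi .
\end{equation}
\end{itemize}
The left side of (\ref{gal}) is a scalar product on $F^\circ$, so $\varphi$ exists. Taking $f=\varphi$ shows that $\|\varphi\|$, $\|h\varphi\|$ and $\|t\varphi\|$ are at most $\|f_s\|$. The hypothesis of Lemma \ref{glue} follows from (\ref{inter}) and (\ref{gal}).

We choose the tolerances so that their sum over round $s$ and all later rounds is at most $2^{-s}$. We also require that the vectors introduced in (a) and (c) of round $s$, namely $X'h^j\phi_*$ and $Y't^j\phi_*$ for the respective new generators and $j\le s$, and $X'\chi$, $Y'\chi$, subsequently move by less than $2^{-s}$. Each operation thereby places a positive upper bound on the sum of the later tolerances, so all these requirements can be met. The total sum can be made as small as we please.

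By (b), the union $F_\infty$ of the frames is the whole free module on $\phi_1,\phi_2,\dots$. It carries a scalar product, since extensions do not change $\Lambda$ on the old frame. The maps $X,Y$ converge pointwise to isometries $X_\infty,Y_\infty:F_\infty\to\cH$. Since $A$ and $B$ are closed, (\ref{inter}) gives
\begin{equation}\label{lim}
AX_\infty f=X_\infty hf,\qquad BY_\infty f=Y_\infty tf\qquad(f\in F_\infty).
\end{equation}
By (a), the range of $X_\infty$ contains, for each $s$, a vector $u'_s$ with $\|A^j(u'_s-u_s)\|\le2^{1-s}$ for $j\le s$. This range is therefore a core for every $A^m$. Likewise the range of $Y_\infty$ is a core for every $B^m$. In particular both ranges are dense, and there is a unique unitary $U$ with $UY_\infty=X_\infty$. It maps $Y_\infty\phi_n$ to $X_\infty\phi_n$, and for $n\leq N$ both vectors are close to $g_n$. So $U$ lies in the prescribed neighbourhood. Define
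\begin{equation}
H=A,\qquad \hat T=UBU^*,\qquad \cD=X_\infty F_\infty .
\end{equation}
By (\ref{lim}), $H$ and $\hat T$ act on $\cD$ as $h$ and $t$ act on $F_\infty$. This proves (C1), and (C2) has just been shown.

To prove (C3), let $\psi$ be orthogonal to $\cD$ in the Hilbert space $D(H)\cap D(\hat T)$, that is,
\begin{equation}\label{orth}
\ip{\psi_1}{\psi}+\ip{H\psi_1}{H\psi}+\ip{\hat T\psi_1}{\hat T\psi}=0\qquad(\psi_1\in\cD).
\end{equation}
Put $\psi'=U^*\psi\in D(B)$. Fix a monomial $f$, and consider the large $s$ with $f_s=f$. For the element $\chi$ produced in (c) we have $\ip{X_\infty\chi}{\psi}=\ip{Y_\infty\chi}{\psi'}$. By (\ref{dual}) and the choice of tolerances,
\[
|\ip{u}{\psi}-\ip{v}{\psi'}|\le2^{1-s}\big(\|(A-i)\psi\|+\|(B-i)\psi'\|\big).
\]
On the other hand, (\ref{uv}) gives
\[
\ip{u}{\psi}-\ip{v}{\psi'}=\ip{Xf}{\psi}-\ip{X\varphi}{\psi}-\ip{Xh\varphi}{A\psi}-\ip{Yt\varphi}{B\psi'} .
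\]
Replacing $X,Y$ by $X_\infty,Y_\infty$ changes the right side by $O(2^{-s}\|f\|)$, with a constant depending only on $\psi$. After this replacement the last three terms cancel, by (\ref{orth}) with $\psi_1=X_\infty\varphi$. Letting $s\to\infty$ we obtain $\ip{X_\infty f}{\psi}=0$. The vectors $X_\infty f$ span the dense space $\cD$, so $\psi=0$. This completes the existence proof.

\section{Discussion}

Necessity is known [15]; it is the part of Pauli's argument that survives. Suppose that $H$ is bounded and that $[H,\hat T]=i$ on an invariant core of $\hat T$. By closedness, $H$ maps $D(\hat T)$ into itself and the relation holds there. Hence $\hat TH^m=H^m\hat T-imH^{m-1}$ on $D(\hat T)$. Summing the exponential series gives $e^{-isH}\hat Te^{isH}=\hat T+s$ for all real $s$. The resulting Weyl relation implies $e^{ir\hat T}He^{-ir\hat T}=H+r$, which is impossible for bounded $H$. Interchanging the two operators excludes a bounded $\hat T$. The Theorem is proved.

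For $A=H_{CS}$ we obtain, for every $g>0$ and $\omega>0$, a self-adjoint time operator satisfying (C1)--(C3) and (\ref{unc}). Its spectrum is at our disposal. It can be the whole real line, simple and absolutely continuous. It can also be positive and discrete, as for $B=H_{CS}/\omega^2$. By Section 2, every stationary state $|n,k\rangle$ has $\Delta\hat T=\infty$, which is what the uncertainty relation demands when $\Delta H_{CS}=0$.

The Theorem applies equally to the ordinary oscillator, the other case left open in [2], and to the Calogero--Moser Hamiltonian and its $N$-body versions. It also applies to the hydrogen atom, for which [7] obtained a time operator only as a sesquilinear form.

The new operators can be related to those proposed earlier. \emph{Every self-adjoint operator $T_0$ on $L^2(0,\infty)$ is a strong resolvent limit of operators fully conjugate to $H_{CS}$.} If $T_0$ is unbounded, take $B=T_0$ and let $U\to1$ strongly. If $T_0$ is bounded, let $P_m$ project onto the first $m$ energy levels and put
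\begin{equation}
B_m=P_mT_0P_m+(1-P_m)H_{CS}.
\end{equation}
These operators are unbounded and converge to $T_0$ on the span of the $|n,k\rangle$, which is a common core. They therefore converge in the strong resolvent sense [17, Theorem VIII.25], and a diagonal argument completes the proof.

Consequently, in every state, the probability distribution of $T_0$ is a weak limit of distributions of fully conjugate time operators. One may take for $T_0$ the coherent-state operator of [2], the phase operator of [5], or any self-adjoint modification of the Aharonov--Bohm operator.

Two natural strengthenings are impossible for the oscillator. The covariance relation $e^{-isH_{CS}}\hat Te^{isH_{CS}}=\hat T+s$ fails at $s=\pi/\omega$, where the evolution operator is a scalar. Also, $H_{CS}^2+\hat T^2$ cannot be essentially self-adjoint on $\cD$. By the Rellich--Dixmier theorem [18], that would make the pair a direct sum of position-momentum pairs.

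\section{Conclusions}

The singular oscillator has a self-adjoint time operator for which the commutation relation holds on a common invariant core and the uncertainty relation holds in all states of finite variances. More generally, two self-adjoint operators on a separable Hilbert space can be brought into this position by a unitary transformation of one of them exactly when both are unbounded.

The operator $\hat T$ is obtained as a limit, and we have no closed expression for it in the $SU(1,1)$ generators. It is also far from unique. The approximation result of Section 4 shows that the commutation relation, even together with (C2) and (C3), cannot single out a physical time observable. That choice requires further input, such as a model of the measurement.

\end{document}
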